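\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\fg{\mathfrak{g}}\def\fv{\mathfrak{v}}\def\fz{\mathfrak{z}}\def\fa{\mathfrak{a}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\heis{\mathbb{H}}
\def\eps{\varepsilon}\def\mz{\setminus\{0\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Injectivity of the sub-Riemannian X-ray transform on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

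\begin{abstract}
We prove that an integrable function on a Carnot group of dimension at least two, of any rank and step, is determined by its integrals over sub-Riemannian geodesics. Flynn proved this for $H$-type groups. Our proof does not solve the geodesic equations. It produces periodic geodesics by minimizing length over conjugacy classes, lets them collapse onto one-parameter subgroups, and shows that the limiting directions always suffice, except on the first Heisenberg group. On every group of step two we characterize the families of helical geodesics that determine a function. On $H$-type groups other than the first Heisenberg group we prove that the half-derivative stability estimate is uniform in the charge and the central frequency. When the center has dimension at least two, this gives a sharp Sobolev estimate for the function itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
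\tableofcontents

\section{Introduction}

Let $G$ be a Carnot group with a left-invariant sub-Riemannian metric (Section \ref{s:carnot}). The \textit{X-ray transform} of a function $f$ on $G$ consists of the integrals
\begin{equation}\label{e:I}
I_\gamma f(g):=\int_\R f(g\gamma(t))\,dt, \qquad g\in G,
\end{equation}
where $\gamma$ runs over the complete unit-speed geodesics. The basic question is whether these integrals determine $f$. Flynn answered it for the first Heisenberg group $\heis_1$ in \cite{F1}, and for $H$-type groups in \cite{F3}, where he also found which sets of charges suffice. We answer it for all Carnot groups.

Call a curve \textit{periodic} if $\gamma(t+T)=h\gamma(t)$ for some $T>0$ and some $h\neq e$ in $G$. In step two, with $\fg=\fv\oplus\fz$, a geodesic whose projection to $\fv$ is a circle is called a \textit{helix}. It is periodic with $h=\exp w_\gamma$, where $w_\gamma\in\fz\mz$ is its \textit{pitch}. Following \cite{F3}, its \textit{visible frequencies} are
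\[
\Gamma_\gamma^*:=\{\mu\in\fz^*:\mu(w_\gamma)\in2\pi\Z\}.
\]

\begin{thmA}\label{t:A}
Let $G$ be a Carnot group of dimension at least two. If $f\in L^1(G)$ and $I_\gamma f=0$ almost everywhere for every periodic geodesic $\gamma$, then $f=0$.

If $G$ has step two and $\cS$ is a family of helices, the following are equivalent.
\begin{itemize}
\item[(a)] The only $f\in L^1(G)$ with $I_\gamma f=0$ almost everywhere for all $\gamma\in\cS$ is $f=0$.
\item[(b)] The set $\bigcup_{\gamma\in\cS}\Gamma_\gamma^*$ is dense in $\fz^*$.
\end{itemize}
\end{thmA}

On $G=\R$ the transform records only $\int f$, so the restriction on the dimension is necessary. On an $H$-type group every geodesic of nonzero charge is a helix, and the second half of Theorem \ref{t:A} reduces to \cite[Theorem A]{F3}. Our other result concerns stability on $H$-type groups. The estimate of \cite[Theorem 2.6]{F3} holds one central frequency at a time, and the dependence of its constants on the frequency is left open in \cite[Remark 2.7]{F3}. We prove a uniform estimate (Theorem \ref{t:stab}).

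We know of no earlier injectivity theorem for this transform in step greater than two. The Engel group and the free nilpotent groups appear among the open questions of \cite{F2}. For left-invariant Riemannian metrics, Peyerimhoff and Samiou proved injectivity and support theorems for compactly supported functions on certain groups of step two \cite{PS1,PS2}. Restriction to a totally geodesic flat or subgroup, as in \cite{Hel,Ilm,PS1}, is a standard way to prove injectivity, and it is also the last step of our argument. Here, however, the subgroups need not contain any horizontal curve.

The method of \cite{F1,F3} starts from a formula for the geodesics and diagonalizes the resulting convolution operators. In higher step the geodesic flow can be nonintegrable \cite{MSS}. We start instead from the classical fact that an isometry which attains its minimal displacement translates a geodesic (see \cite[Chapter II.6]{BH}). Conjugacy classes in $G$ are closed, so this applies to every nontrivial left translation. As the period tends to zero, these geodesics collapse onto one-parameter subgroups, which are in general not horizontal, and vanishing of the data passes to the limit. We call the limiting directions \textit{drifts}.

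If the drifts fill an abelian plane, the Euclidean X-ray transform finishes the proof. Otherwise the Lie algebra is very narrow. A trace argument then shows that, unless $G=\heis_1$, the drifts fill two planes in a five-dimensional subalgebra, and this also suffices. Narrow graded Lie algebras have been classified under stronger hypotheses by Vergne \cite{Ver} and Millionshchikov \cite{Mil}. We use recursions of the kind found in Vergne's work, but no classification.

Section \ref{s:main} states the results in full. Section \ref{s:geometry} constructs the drifts, Section \ref{s:properties} contains the analysis and Section \ref{s:algebra} the algebra. The main theorems are proved in Section \ref{s:proofs}, and Section \ref{s:concluding} says what remains open.

\subsection{Carnot groups}\label{s:carnot}
A \textit{Carnot algebra} of step $s$ is a finite-dimensional real graded Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_s$, with $\fg_s\neq0$, that is generated by $\fg_1$. We write $B_i$ for the component of $B\in\fg$ in the \textit{layer} $\fg_i$. The \textit{Carnot group} $G$ is the simply connected group of $\fg$. Its Haar measure is bi-invariant. Two vectors of $\fg$ are \textit{conjugate} if they lie in one orbit of $\Ad_G$. These orbits are closed, by the Chevalley--Rosenlicht theorem on unipotent actions \cite[Theorem 3.1.4]{CG}.

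An inner product on $\fg_1$ defines a left-invariant distance $d$. Closed balls are compact, and any two points are joined by a shortest curve \cite{Mon}. For $r\in\R\mz$, the automorphism $\delta_r$ acting by $r^i$ on $\fg_i$ multiplies distances by $|r|$. Hence, for any norm on $\fg$,
\begin{equation}\label{e:box}
C^{-1}\max_i|B_i|^{1/i}\leq d(e,\exp B)\leq C\max_i|B_i|^{1/i}.
\end{equation}

\subsection{Geodesics and the X-ray transform}\label{s:geodesics}
As in \cite{F3}, a \textit{geodesic} is a unit-speed curve $\gamma:\R\to G$ that locally minimizes length. If $\gamma(t+T)=h\gamma(t)$, we call $T$ a \textit{period} and $h$ the corresponding \textit{holonomy}. For any continuous periodic curve $\gamma$,
\[
I_\gamma f(g)=\int_0^T\sum_{k\in\Z}f(gh^k\gamma(t))\,dt,
\]
so $I_\gamma$ maps $L^1(G)$ to $L^1(G/h^\Z)$ with norm at most $T$. The equation $I_\gamma f=0$ is always meant almost everywhere, and it is unaffected by a left translation of $\gamma$. For $B\in\fg\mz$ we write $R_B$ for the transform \eqref{e:I} along $t\mapsto\exp tB$.

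In step two put $\fv=\fg_1$ and $\fz=\fg_2$. The group law is $(x,u)(x',u')=(x+x',u+u'+\frac12[x,x'])$. For a \textit{charge} $\lambda\in\fz^*$ define $J_\lambda$ on $\fv$ by $\langle J_\lambda x,x'\rangle=\lambda([x,x'])$. For $\nu$ in the unit sphere $S(\fv)$, the equations
\begin{equation}\label{e:geo}
\dot x=e^{tJ_\lambda}\nu,\qquad \dot u=\tfrac12[x,\dot x],\qquad x(0)=0,\quad u(0)=0
\end{equation}
define a geodesic $\gamma_{\nu,\lambda}=(x,u)$, and every geodesic is a left translate of one of these. We abbreviate $I_{\gamma_{\nu,\lambda}}$ to $I_{\nu,\lambda}$. The helices are the translates of those $\gamma_{\nu,\lambda}$ for which $J_\lambda^2\nu=-R^{-2}\nu$ with $R>0$. Put $V_1=-RJ_\lambda\nu$ and $V_2=\nu$. After a translation such a helix is
\begin{equation}\label{e:helix}
\gamma(R\theta)=\Big(c(\theta),\frac{\theta}{2\pi}w\Big),\qquad c(\theta)=R(\cos\theta\,V_1+\sin\theta\,V_2),
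\end{equation}
with pitch
\begin{equation}\label{e:pitch}
w=\pi R^2[V_1,V_2]=\pi R^3[\nu,J_\lambda\nu],\qquad \lambda(w)=\pi R.
\end{equation}

\section{Main Results}\label{s:main}

\begin{theorem}[Injectivity]\label{t:inj}
Let $G$ be a Carnot group of dimension at least two and let $f\in L^1(G)$. If $I_\gamma f=0$ for every periodic geodesic $\gamma$, then $f=0$. If $G\neq\heis_1$, it is enough to assume this for the geodesics having a period less than $T_0$, where $T_0>0$ is arbitrary.
\end{theorem}

\begin{theorem}[Families of Helices]\label{t:helix}
Let $G$ have step two and let $\cS$ be a family of helices. Conditions {\rm(a)} and {\rm(b)} of Theorem \ref{t:A} are equivalent to each other and to
\begin{itemize}
\item[(c)] The pitches $w_\gamma$, $\gamma\in\cS$, are unbounded, or the hyperplanes $w_\gamma^\perp$ have dense union in $\fz^*$.
\end{itemize}
\end{theorem}

These two theorems make up Theorem \ref{t:A}. The sufficient conditions on charges in \cite[Theorem A]{F3} also survive without the $H$-type hypothesis.

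\begin{corollary}\label{c:charges}
Let $G$ have step two. Suppose that $\Lambda\subset\fz^*\mz$ either
\begin{itemize}
\item[(i)] accumulates at zero, or
\item[(ii)] is compact and connected and contains a pair $\pm\lambda_0$.
\end{itemize}
If $f\in L^1(G)$ and, for each $\lambda\in\Lambda$, we have $I_{\nu,\lambda}f=0$ for almost every $\nu$, then $f=0$. In particular, $f=0$ whenever $I_{\nu,\lambda}f=0$ for almost every $(\nu,\lambda)$.
\end{corollary}

Now let $G$ be of \textit{$H$-type}, meaning that $J_\lambda^2=-|\lambda|^2$ for some inner product on $\fz$. Write $\dim\fv=2n$ and $\dim\fz=m$, so that $G\neq\heis_1$ exactly when $n\geq2$. Let $\Delta$ be the sub-Laplacian. All geodesics of charge $\lambda\neq0$ have the pitch $w_\lambda=\pi|\lambda|^{-3}\lambda$. Put $G_\lambda=G/\exp(\Z w_\lambda)$ and
\[
P_\lambda f(x,u):=\sum_{k\in\Z}f(x,u+kw_\lambda),\qquad \|I_\lambda f\|^2:=\int_{S(\fv)}\|I_{\nu,\lambda}f\|^2_{L^2(G_\lambda)}\,d\sigma(\nu).
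\]
Here and below $\sigma$ is normalized surface measure.

\begin{theorem}[Uniform Stability]\label{t:stab}
Let $G\neq\heis_1$ be an $H$-type group. There is a constant $C$, depending only on $G$, such that the following hold for all Schwartz functions $f$.
\begin{itemize}
\item[1.] For every $\lambda\neq0$,
\[
C^{-1}|\lambda|\,\|I_\lambda f\|\leq\big\|(1-|\lambda|^{-2}\Delta)^{-1/4}P_\lambda f\big\|_{L^2(G_\lambda)}\leq C|\lambda|\,\|I_\lambda f\|.
\]
\item[2.] If $m\geq2$, then
\[
\big\|(1-\Delta)^{-1/4}f\big\|_{L^2(G)}^2\leq C\int_{S(\fz^*)}\|I_\lambda f\|^2\,d\sigma(\lambda),
\]
and $-1/4$ cannot be replaced by a larger exponent.
\end{itemize}
\end{theorem}

Part 1 is false on $\heis_1$ \cite[Remark 7.22]{F3}. Part 2 is a quantitative form of the statement that charges of one magnitude determine $f$.

\section{Periodic Geodesics and Their Drifts}\label{s:geometry}

\begin{lemma}\label{l:axis}
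For $A\in\fg\mz$ and $\eps>0$, the function $B\mapsto d(e,\exp\eps B)$ attains its minimum $T>0$ on $\Ad_GA$. If $B$ is a minimum point, there is a geodesic through $\gamma(0)=e$ with period $T$ and holonomy $\exp\eps B$.
\end{lemma}
\begin{proof}
The orbit is closed and does not contain $0$, and the function is continuous and proper. This gives the first claim. Put $h=\exp\eps B$, take a shortest curve $\gamma:[0,T]\to G$ from $e$ to $h$, and extend it by $\gamma(t+T)=h\gamma(t)$. By minimality,
\[
d(\gamma(t),\gamma(t+T))=d(e,\gamma(t)^{-1}h\gamma(t))\geq T
\]
for every $t$. So every arc of $\gamma$ of length $T$ is a shortest curve.
\end{proof}

\begin{definition}
A vector $B\in\fg\mz$ is a \textit{drift} if there are geodesics $\gamma_i$ through $\gamma_i(0)=e$, with periods $T_i\to0$ and holonomies $\exp(\eps_iB^{(i)})$, such that $\eps_i>0$ and $B^{(i)}\to B$. Two linearly independent vectors $(A,D)$ form a \textit{drift pair} if $A+\tau D$ is a drift for every $\tau\in\R$.
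\end{definition}

By \eqref{e:box}, $\eps_i\to0$. Rescaling $\eps_i$ and reversing time show that nonzero multiples of drifts are drifts. So are their images under $\delta_r$ for $r\neq0$, since $\delta_r$ carries geodesics to geodesics up to parameterization.

\begin{proposition}\label{p:drift}
Let $A\in\fg_j\mz$.
\begin{itemize}
\item[(i)] $A$ is a drift. Hence any two independent vectors in one layer form a drift pair.
\item[(ii)] If $\fg_{j+1}=\R E$ and $A+E$ is not conjugate to $A$, then $(A,E)$ is a drift pair.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Apply Lemma \ref{l:axis} to $A$ and $\eps\in(0,1)$, and call the minimum point $B^\eps$ and the minimum $T_\eps$. Then $B^\eps\in A+\bigoplus_{i>j}\fg_i$, and $T_\eps\leq d(e,\exp\eps A)\leq C\eps^{1/j}$. By \eqref{e:box}, $|\eps B^\eps_i|\leq C\eps^{i/j}$. Thus $T_\eps\to0$ and $B^\eps\to A$ as $\eps\to0$.

(ii) Apply the lemma to $A+E$ instead. Now $T_\eps\leq C\eps^{1/(j+1)}$, so $|\eps B^\eps_i|\leq C\eps^{i/(j+1)}$. The component $B_{j+1}^\eps$ is therefore bounded, and the higher components tend to zero. Along a sequence, $B^\eps$ converges to a drift $A+\tau_0E$. This drift is conjugate to $A+E$ because the orbit is closed, and so $\tau_0\neq0$. Finally $\delta_r(A+\tau_0E)=r^j(A+r\tau_0E)$ for all $r\neq0$, and $A$ itself is a drift by (i).
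\end{proof}

\begin{example}
The Engel algebra has basis $X,Y,Z=[X,Y],W=[X,Z]$, and all other brackets vanish. The orbit of $Y+Z$ is the parabola $Y+(1+x)Z+(x+x^2/2)W$, $x\in\R$, which misses $Y$. So $(Y,Z)$ is a drift pair spanning an abelian plane.
\end{example}

\section{Basic Properties of the X-ray Transform}\label{s:properties}

We test the transform against $\phi\in C_c(G)$. By right invariance of Haar measure,
\begin{equation}\label{e:dual}
\int_G\phi\,I_\gamma f\,dg=\int_Gf\,I_\gamma^*\phi\,dg,\qquad I_\gamma^*\phi(g):=\int_\R\phi(g\gamma(t)^{-1})\,dt.
\end{equation}
Fubini's theorem justifies this whenever $f\in L^1(G)$ and $I_\gamma^*|\phi|$ is bounded.

\subsection{Passing to the limit}

\begin{lemma}\label{l:limit}
Let $f\in L^1(G)$ and $T_0>0$. If $I_\gamma f=0$ for all geodesics having a period less than $T_0$, then $R_Bf=0$ for every drift $B$.
\end{lemma}
\begin{proof}
Take $\gamma_i$, $T_i$, $\eps_i$ and $B^{(i)}$ as in the definition of a drift, and let $\phi\in C_c(G)$ have support $K$. By periodicity,
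\[
\Phi_i(g):=\frac{\eps_i}{T_i}I_{\gamma_i}^*\phi(g)=\frac1{T_i}\int_0^{T_i}\eps_i\sum_{k\in\Z}\phi\big(g\gamma_i(t)^{-1}\exp(-k\eps_iB^{(i)})\big)\,dt.
\]
Suppose that $y\exp(-\tau B^{(i)})$ and $y\exp(-\tau'B^{(i)})$ both lie in $K$. Then $\exp((\tau-\tau')B^{(i)})\in K^{-1}K$, so $|\tau-\tau'|\leq C$ with $C$ independent of $y$ and $i$. Hence $|\Phi_i|\leq(C+\eps_i)\|\phi\|_\infty$, and the same bound holds with $|\phi|$ in place of $\phi$.

For fixed $g$, the integrand above is a Riemann sum of mesh $\eps_i$ for the function
\[
\tau\longmapsto\phi\big(g\gamma_i(t)^{-1}\exp(-\tau B^{(i)})\big).
\]
Since $d(e,\gamma_i(t))\leq T_i$, these functions are supported in a fixed interval and converge to $\phi(g\exp(-\tau B))$, uniformly in $\tau$ and in $t\in[0,T_i]$. Thus $\Phi_i\to R_B^*\phi$ pointwise and boundedly. By \eqref{e:dual}, $\int f\Phi_i=0$ for large $i$. Dominated convergence gives $\int\phi\,R_Bf=0$.
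\end{proof}

\subsection{Tomography on two small subgroups}

\begin{lemma}\label{l:subgroup}
Let $f\in L^1(G)$ satisfy $R_Bf=0$ for every drift $B$. Then $f=0$ in each of the following cases.
\begin{itemize}
\item[(I)] There is a drift pair $(A,D)$ with $[A,D]=0$.
\item[(II)] There are drift pairs $(A,D)$ and $(A,E)$ such that the five vectors
\[
A,\quad D,\quad E,\quad D':=[A,D],\quad E':=[A,E]
\]
are linearly independent and all other brackets among them vanish.
\end{itemize}
\end{lemma}
\begin{proof}
In case (I) put $\fa=\R D$ and $D'=0$. In case (II) put $\fa={\rm Span}\{D,E,D',E'\}$. Then $\fa$ is an abelian ideal in the Lie algebra $\R A\oplus\fa$ of a closed subgroup $H$. By Fubini's theorem, for almost every $g\in G$ the function $f(g\,\cdot)$ belongs to $L^1(H)$ and is annihilated by $R_{A+\tau D}$ for all rational $\tau$. In case (II) it is also annihilated by $R_{A+\tau E}$ for all rational $\tau$. Fix such a $g$. It suffices to show that
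\[
F(a,t):=f(g\exp(a)\exp(tA))\in L^1(\fa\times\R)
\]
vanishes.

Put $p(t)=tD+\frac12t^2D'$, so that $\exp(t(A+\tau D))=\exp(\tau p(t))\exp(tA)$. Every coset of $\exp(\R(A+\tau D))$ in $H$ meets $\exp\fa$ exactly once. Therefore $\int F(a+\tau p(t),t)\,dt=0$ for almost every $a\in\fa$. Taking the Fourier transform in $a$ gives
\[
\int_\R\widehat F(\xi,t)\,e^{i\tau\xi(p(t))}\,dt=0,\qquad \xi\in\fa^*,
\]
first for rational $\tau$ and then, by continuity, for all $\tau$. So the push-forward of the finite measure $\widehat F(\xi,t)\,dt$ under $t\mapsto\xi(p(t))$ is zero.

In case (I) this map is a bijection when $\xi\neq0$, so $F=0$. In case (II) it is quadratic when $\xi(D')\neq0$, and $\widehat F(\xi,\cdot)$ is then odd about its vertex $-\xi(D)/\xi(D')$. In the same way $\widehat F(\xi,\cdot)$ is odd about $-\xi(E)/\xi(E')$. For almost every $\xi$ these two points are defined and distinct. Then $\widehat F(\xi,\cdot)$ is periodic and integrable, and hence zero.
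\end{proof}

\subsection{Continuity in step two}
The next lemma removes exceptional null sets of geodesics. It rests on a uniform escape estimate. For the Riemannian analogue of that estimate, see \cite{PS1}.

\begin{lemma}\label{l:cont}
Let $G$ have step two, $f\in L^1(G)$ and $\phi\in C_c(G)$. Then $I_{\nu,\lambda}f$ is locally integrable, and $\int\phi\,I_{\nu,\lambda}f$ is continuous in $(\nu,\lambda)\in S(\fv)\times\fz^*$.
\end{lemma}
\begin{proof}
Let $\gamma=\gamma_{\nu,\lambda}$. By \eqref{e:geo}, $J_\lambda x=\dot x-\nu$. So $|J_\lambda x|\leq2$ and $2\lambda(\dot u)=1-\langle\nu,\dot x\rangle$. Write $\gamma(t)\gamma(t')^{-1}=(y,z)$. The group law gives
\[
2\lambda(z)=t-t'-\langle\nu,y\rangle+\langle J_\lambda x(t),y\rangle,\qquad\text{hence}\qquad |t-t'|\leq2|\lambda(z)|+3|y|.
\]
Let $K$ be the support of $\phi$, and keep $\lambda$ in a bounded set. If $g\gamma(t)^{-1}$ and $g\gamma(t')^{-1}$ lie in $K$, then $(y,z)\in K^{-1}K$. Hence $I_\gamma^*|\phi|$ is bounded, uniformly in $g$, $\nu$ and $\lambda$. For fixed $g$, the same inequality with $t'=0$ confines the integral defining $I_\gamma^*\phi(g)$ to a fixed interval. So $I_\gamma^*\phi(g)$ is continuous in $(\nu,\lambda)$. Now use \eqref{e:dual} and dominated convergence.
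\end{proof}

\section{Drift Pairs in Carnot Algebras}\label{s:algebra}

This section proves that Lemma \ref{l:subgroup} applies to every Carnot group but two.

\begin{proposition}\label{p:structure}
If $G$ is neither $\R$ nor $\heis_1$, then {\rm(I)} or {\rm(II)} of Lemma \ref{l:subgroup} holds.
\end{proposition}

\subsection{Narrow algebras}

\begin{lemma}\label{l:width}
If no layer of $\fg$ contains two independent commuting vectors, then every layer has dimension at most two.
\end{lemma}
\begin{proof}
Suppose that $P\subset\fg_i$ has dimension three. Every element of $\bigwedge^2P$ is decomposable, so the bracket $\bigwedge^2P\to\fg_{2i}$ is injective and $\dim\fg_{2i}\geq3$. Iterating contradicts nilpotency.
\end{proof}

\begin{lemma}\label{l:parabola}
Suppose that $\dim\fg_1=2$, $\fg_{j+1}=\R E\neq0$ and $\fg_{j+2}\neq0$. If $A\in\fg_j$ satisfies $[\fg_2,A]=0$, then $A+E$ is not conjugate to $A$.
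\end{lemma}
\begin{proof}
Suppose that $e^{\ad U}A=A+E$. The components in $\fg_{j+1}$ and $\fg_{j+2}$ give $[U_1,A]=E$ and $[U_1,E]=0$. Choose $Y\in\fg_1\mz$ with $[Y,A]=0$. Then $U_1,Y$ is a basis of $\fg_1$, and
\[
0=[[U_1,Y],A]=-[Y,E].
\]
Thus $\fg_{j+2}=[\fg_1,E]=0$, a contradiction.
\end{proof}

The main algebraic step says that a noncommutative two-dimensional layer cannot be followed by a long run of one-dimensional layers.

\begin{lemma}\label{l:trace}
Let $j\geq2$. Suppose that $\dim\fg_1=\dim\fg_j=2$ and that $\dim\fg_i=1$ for $j<i\leq3j$. Then $[\fg_j,\fg_j]=0$.
\end{lemma}
\begin{proof}
Suppose that $[\fg_j,\fg_j]\neq0$.

\textit{Step 1: structure constants.} Avoiding finitely many proper subspaces, choose $X\in\fg_1$ with $[X,\fg_i]=\fg_{i+1}$ for $j\leq i<3j$. Choose a basis $Q,E_j$ of $\fg_j$ with $[X,Q]=0$, and put $E_{i+1}=[X,E_i]$ for $j\leq i<3j$. Scale $Q$ so that $[Q,E_j]=E_{2j}$. Since $\ad Q$ commutes with $\ad X$,
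\begin{equation}\label{e:Q}
[Q,E_i]=E_{i+j},\qquad j\leq i\leq2j.
\end{equation}
As $Q$ is not central, there is $Y\in\fg_1$ with $[Q,Y]=E_{j+1}$, and $X,Y$ is a basis of $\fg_1$. Define
\[
[Y,E_i]=y_iE_{i+1}\quad(j\leq i<3j),\qquad [E_a,E_b]=c_{a,b}E_{a+b}\quad(a,b\geq j,\ a+b\leq3j).
\]
Replacing $E_j$ by $E_j+tQ$ preserves all the normalizations. It lowers $y_j$ by $t$ and leaves the other $y_i$ unchanged. So we may assume $y_j=y_{2j}$.

The derivations $\ad X$ and $\ad Y$ give, for $a,b\geq j$ and $a+b<3j$,
\begin{align}
c_{a,b}&=c_{a+1,b}+c_{a,b+1},\label{e:JX}\\
y_{a+b}\,c_{a,b}&=y_a\,c_{a+1,b}+y_b\,c_{a,b+1}.\label{e:JY}
\end{align}
From $E_{j+1}=[Q,Y]$ and \eqref{e:Q} we also get
\begin{equation}\label{e:JQ}
c_{j+1,b}=y_b-y_{b+j},\qquad j\leq b<2j.
\end{equation}

\textit{Step 2: $c_{a,b}=0$ whenever $a,b>j$ and $a+b<3j$.} Otherwise let $M<3j$ be the least value of $a+b$ for which this fails. By \eqref{e:JX} with $a+b=M-1$, there is $\kappa\neq0$ such that
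\[
c_{a,M-a}=(-1)^{a-j-1}\kappa,\qquad j<a<M-j.
\]
Since $c_{a,a}=0$, $M$ is odd. Write $M=2p-1$, where $p\geq j+2$. Equation \eqref{e:JY} with $a+b=M-1$ gives
\begin{equation}\label{e:pal}
y_a=y_{M-1-a},\qquad j<a<M-1-j.
\end{equation}
Starting from $c_{p,p}=0$ and using \eqref{e:JX} with $a+b=M$, we find by downward induction that
\[
c_{a,M+1-a}=(-1)^{a-j-1}(p-a)\kappa,\qquad j<a\leq p.
\]
Inserting these values in \eqref{e:JY} with $a+b=M$ yields
\begin{equation}\label{e:rec}
y_M=(p-a)\,y_{M-a}-(p-a-1)\,y_a,\qquad j<a<p.
\end{equation}
It follows that $y_{M-a}=y_M$ for $j<a<p$. Indeed, for $a=p-1$ this is \eqref{e:rec}. If it holds for $a+1$, then $y_a=y_M$ by \eqref{e:pal}, and \eqref{e:rec} gives it for $a$. In particular,
\begin{equation}\label{e:ybM}
y_b=y_M\qquad\text{for } b:=M-j-1.
\end{equation}

For this $b$ we have $c_{j+1,b}=\kappa$ and $c_{j+1,b+1}=(p-j-1)\kappa$, and both are nonzero. Let $b'\in\{b,b+1\}$. Eliminating $c_{j,b'+1}$ between \eqref{e:JX} and \eqref{e:JY} for the pair $(j,b')$ gives
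\[
(y_{j+b'}-y_{b'})\,c_{j,b'}=(y_j-y_{b'})\,c_{j+1,b'}.
\]
By \eqref{e:JQ} the first factor on the left is $-c_{j+1,b'}\neq0$, so $c_{j,b'}=y_{b'}-y_j$. Now \eqref{e:JX} for $(j,b)$ and \eqref{e:JQ} for $b+1$ read
\[
\kappa=y_b-y_{b+1},\qquad (p-j-1)\kappa=y_{b+1}-y_M.
\]
Adding them and using \eqref{e:ybM} gives $(p-j)\kappa=0$, a contradiction.

\textit{Step 3: a trace.} By Step 2, \eqref{e:JQ} and the normalization $y_j=y_{2j}$,
\begin{equation}\label{e:per}
y_{i+j}=y_i,\qquad j\leq i\leq2j-2.
\end{equation}
Let $v_j,\dots,v_{2j-1}$ be a basis of $\R^j$, put $v_{2j}=v_j$, and define
\[
\bar Xv_i=v_{i+1},\qquad \bar Yv_i=y_iv_{i+1},\qquad j\leq i<2j.
\]
Write $Q=L(X,Y)$, where $L$ is a homogeneous Lie polynomial of degree $j$. For $j\leq i<2j$, each word in $L(\ad X,\ad Y)$ multiplies $E_i\mapsto E_{i+j}$ by a product of some of $y_i,\dots,y_{i+j-1}$. These indices are at most $3j-2$. By \eqref{e:per}, the same word in $\bar X,\bar Y$ multiplies $v_i$ by the same number. So \eqref{e:Q} says that $L(\bar X,\bar Y)$ is the identity of $\R^j$. But $j\geq2$, so $L(\bar X,\bar Y)$ is a sum of commutators and has trace zero.
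\end{proof}

\subsection{Proof of Proposition \ref{p:structure}}
If some layer contains two independent commuting vectors, then (I) holds by Proposition \ref{p:drift}(i). Assume that no layer does. By Lemma \ref{l:width}, all layers have dimension at most two. Since $G\neq\R$, we have $\dim\fg_1=2$, and then $\dim\fg_2=1$. Since $G\neq\heis_1$, we have $s\geq3$.

Let $j$ be the largest index with $\dim\fg_j=2$. Then $j\neq2$, and $[\fg_j,\fg_j]\neq0$ gives $s\geq2j$. For $j=1$ and for $j\geq3$ alike, $s\geq j+2$. So $\fg_{j+1}=\R E$ and $\fg_{j+2}$ are one-dimensional. As $\fg_2$ is also one-dimensional, there is $A\in\fg_j\mz$ with $[\fg_2,A]=0$. By Lemma \ref{l:parabola} and Proposition \ref{p:drift}(ii), $(A,E)$ is a drift pair.

If $[A,E]=0$, then (I) holds. This is always so when $j=1$, because then $E\in\fg_2$.

There remains the case $j\geq3$ and $E':=[A,E]\neq0$. Since $\fg_{2j+1}$ is one-dimensional, there is $D\in\fg_j\mz$ with $[D,E]=0$. It is independent of $A$. So $(A,D)$ is a drift pair and $D':=[A,D]\neq0$. The vectors $D$, $E$, $D'$, $E'$ lie in the distinct layers $j$, $j+1$, $2j$, $2j+1$, so together with $A$ they are linearly independent. Lemma \ref{l:trace} shows that $s<3j$. Therefore $D'$ and $E'$ commute with every layer of degree at least $j$, and (II) holds.\qed

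\section{Proofs of the Main Theorems}\label{s:proofs}

In step two we write $f^\mu(x):=\int_\fz f(x,u)e^{-i\mu(u)}\,du$. For $f\in L^1(G)$ the map $\mu\mapsto f^\mu\in L^1(\fv)$ is continuous. For a function on $G/\exp(\Z w)$ the same notation is used for $\mu(w)\in2\pi\Z$, with the integral taken over $\fz/\Z w$.

\subsection{Helices}
We follow the outline of the proof of \cite[Theorem 2.2]{F3}. Restriction to planes takes the place of the metaplectic computations there, and this is what removes the $H$-type hypothesis. With $e_\theta=(\cos\theta,\sin\theta)$, put
\[
T_kF(z):=\int_0^{2\pi}e^{ik(\theta+\det(z,e_\theta))}F(z+e_\theta)\,d\theta,\qquad F\in L^1(\R^2),\quad k\in\Z.
\]

\begin{lemma}[Flynn \cite{F1}]\label{l:flynn}
If $k$ is zero or odd, then $T_k$ is injective on $L^1(\R^2)$.
\end{lemma}

We recall the reason. The operator $T_0$ is the Fourier multiplier $2\pi J_0(|\eta|)$. For $k\neq0$, the Weyl transform is injective on $L^1(\R^2)$ and turns $T_k$ into composition with a weighted shift. The weights are nonzero multiples of the Laguerre values $L_a^{(|k|)}(|k|)$, $a\in\N$ \cite[Remark 2.5 and Proposition 7.11]{F3}. For odd $k>0$, the integer
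\[
a!\,L_a^{(k)}(k)=\sum_{i=0}^a\binom ai\frac{(a+k)!}{(k+i)!}(-k)^i
\]
is odd, since only the term $i=a$ is odd.

\begin{proof}[Proof of Theorem \ref{t:helix}]
Let $\gamma$ be the helix \eqref{e:helix}, and let $\mu(w)=2\pi k$ with $k\in\Z$. The group law gives
\begin{equation}\label{e:slice}
(I_\gamma f)^\mu(x)=R\int_0^{2\pi}e^{ik\theta+\frac i2\mu([x,c(\theta)])}f^\mu(x+c(\theta))\,d\theta.
\end{equation}

(a)$\Rightarrow$(b). Suppose that an open ball in $\fz^*$ misses every $\Gamma_\gamma^*$. Take a nonzero Schwartz function $f$ with $f^\mu=0$ outside that ball. For $\gamma\in\cS$, all central Fourier coefficients of $I_\gamma f$ vanish by \eqref{e:slice}. So $I_\gamma f=0$, and (a) fails.

(b)$\Rightarrow$(c). Suppose that $|w_\gamma|\leq C$ for all $\gamma\in\cS$. On the ball $|\mu|<2\pi/C$, the set $\bigcup\Gamma_\gamma^*$ coincides with the cone $\bigcup w_\gamma^\perp$. A cone that is dense in this ball is dense in $\fz^*$.

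(c)$\Rightarrow$(a). Let $I_\gamma f=0$ and $\mu(w)=2\pi k$, with $k$ zero or odd. Write $x=x_0+R(z_1V_1+z_2V_2)$ with $x_0\perp V_1,V_2$, and set
\[
F_{x_0}(z):=e^{\frac i2\mu([x_0,x])}f^\mu(x).
\]
By \eqref{e:pitch}, $\mu([x,c(\theta)])=\mu([x_0,c(\theta)])+2k\det(z,e_\theta)$. So \eqref{e:slice} becomes
\[
(I_\gamma f)^\mu(x)=R\,e^{-\frac i2\mu([x_0,x])}\,T_kF_{x_0}(z).
\]
For almost every $x_0$, the function $F_{x_0}$ is integrable and $T_kF_{x_0}=0$. Lemma \ref{l:flynn} gives $f^\mu=0$.

Thus $f^\mu$ vanishes on $w_\gamma^\perp$ and on a family of parallel hyperplanes with spacing $4\pi/|w_\gamma|$, for every $\gamma\in\cS$. Under either alternative in (c) these frequencies are dense. By continuity $f^\mu=0$ for all $\mu$, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:charges}]
By Lemma \ref{l:cont}, $I_{\nu,\lambda}f=0$ for all $\lambda\in\Lambda$ and all $\nu$. Note that $J_\lambda\neq0$ for $\lambda\neq0$, because $[\fv,\fv]=\fz$. Let
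\[
\Sigma:=\{(\nu,\lambda)\in S(\fv)\times\Lambda:J_\lambda^2\nu=-\|J_\lambda\|^2\nu\}.
\]
Its fiber over each $\lambda$ is a sphere of positive dimension. Each point of $\Sigma$ defines a helix with $R=\|J_\lambda\|^{-1}$, whose pitch $w(\nu,\lambda)$ is continuous on $\Sigma$ by \eqref{e:pitch}. We check (c) for these helices.

In case (i), $|w|\geq\pi R/|\lambda|\to\infty$ as $\lambda\to0$. In case (ii), $\Sigma$ is compact and maps onto a connected set with connected fibers, so it is connected. Since $w(\nu,-\lambda_0)=-w(\nu,\lambda_0)$, every $\mu\in\fz^*$ vanishes on some pitch.

For the last assertion, Lemma \ref{l:cont} gives $I_{\nu,\lambda}f=0$ for all $(\nu,\lambda)$, and (i) applies.
\end{proof}

\subsection{Injectivity}
\begin{proof}[Proof of Theorem \ref{t:inj}]
If $G\neq\heis_1$, Lemma \ref{l:limit} gives $R_Bf=0$ for every drift $B$. Proposition \ref{p:structure} and Lemma \ref{l:subgroup} then give $f=0$. On $\heis_1$ the helices are periodic and have unbounded pitches, so Theorem \ref{t:helix} applies. This last case is the theorem of \cite{F1}.
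\end{proof}

\subsection{Uniform stability}
Let $G$ be of $H$-type with $n\geq2$. By dilation it suffices to treat $|\lambda|=1$, where the visible frequencies are the $\mu$ with $\mu\cdot\lambda=2k$, $k\in\Z$. Let $L_\mu$ be the operator on $L^2(\fv)$ defined by $(-\Delta f)^\mu=L_\mu f^\mu$. For $\mu\neq0$ its eigenvalues are $|\mu|(2l+n)$, $l\in\N$. Let $\Pi_l^\mu$ be the corresponding projections, and put
\[
N:=2l+n,\qquad \psi_l(t):=\binom{l+n-1}{l}^{-1}L_l^{(n-1)}\Big(\frac{t^2}{2N}\Big)e^{-t^2/4N},
\]
\begin{equation}\label{e:c}
c_l(k,\rho):=\frac1\pi\int_0^\pi\cos\big(k(\theta-\sin\theta)\big)\,\psi_l\Big(2\sqrt\rho\,\sin\frac\theta2\Big)\,d\theta.
\end{equation}
We use the following from \cite[Theorems 2.4, 2.6 and 6.1, Propositions 7.19 and 7.24]{F3}. If $|\lambda|=1$, $\mu\neq0$ and $\mu\cdot\lambda=2k$, then
\begin{equation}\label{e:normal}
\int_{S(\fv)}\|(I_{\nu,\lambda}f)^\mu\|^2_{L^2(\fv)}\,d\sigma(\nu)=4\pi^2\sum_{l\in\N}c_l(k,|\mu|N)\,\|\Pi_l^\mu f^\mu\|^2_{L^2(\fv)},
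\end{equation}
and every coefficient $c_l(k,|\mu|N)$ is strictly positive.

The Mehler--Heine formula \cite[Theorem 8.1.3]{Sze} says that, locally uniformly as $l\to\infty$,
\[
\psi_l(t)\longrightarrow\psi_\infty(t):=\Gamma(n)(t/2)^{1-n}J_{n-1}(t)=\int_{S^{2n-1}}e^{it\xi_1}\,d\sigma(\xi).
\]
We use \eqref{e:c} for $l=\infty$ as well. Writing $J_0^2$ as a double integral over a circle shows that
\begin{equation}\label{e:cinf}
c_\infty(0,\rho)=\int_{S^{2n-1}}J_0\Big(\sqrt{\rho(\xi_1^2+\xi_2^2)}\Big)^2d\sigma(\xi)>0.
\end{equation}
Call $(l,k,\rho)$ \textit{admissible} if it occurs in \eqref{e:normal}, or if $l=\infty$, $k=0$ and $\rho\geq0$. For finite $l$ this implies $\rho\geq2|k|N$.

\begin{proposition}\label{p:uniform}
There is $C=C(G)$ such that $C^{-1}\leq(1+\rho)^{1/2}c_l(k,\rho)\leq C$ for all admissible $(l,k,\rho)$.
\end{proposition}
\begin{proof}
\textit{Step 1: the upper bound.} Put $\alpha=n-1\geq1$ and $\ell(x)=(l!/(l+\alpha)!)^{1/2}x^{\alpha/2}e^{-x/2}L_l^{(\alpha)}(x)$. The standard estimates for Laguerre functions \cite[Lemma 1.5.3]{Tha} give, with $C$ and $c>0$ depending only on $\alpha$,
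\[
|\ell(x)|\leq C\begin{cases}(Nx)^{\alpha/2},&0\leq x\leq1/(2N),\\ (Nx)^{-1/4},&1/(2N)\leq x\leq N,\\ N^{-1/3},&N\leq x\leq3N,\\ e^{-cx},&x\geq3N.\end{cases}
\]
With $t^2=2Nx$ we have $|\psi_l(t)|\leq Ct^{-\alpha}|\ell(x)|$, and in the last three ranges $|\ell(x)|\leq Ct^{-1/3}$. Hence
\begin{equation}\label{e:dom}
|\psi_l(t)|\leq C(1+t)^{-4/3},\qquad t\geq0,\quad l\in\N\cup\{\infty\}.
\end{equation}
Since $2\sin(\theta/2)\geq2\theta/\pi$ on $[0,\pi]$, the upper bound follows from \eqref{e:c}.

\textit{Step 2: the numbers $K_l:=\pi^{-1}\int_0^\infty\psi_l(t)\,dt$ are positive.} For $l=\infty$, Weber's integral gives $K_\infty=\Gamma(n)/(\sqrt\pi\,\Gamma(n-\frac12))$. For finite $l$, $K_l$ is a positive multiple of the coefficient of $z^l$ in
\[
\sum_{l\geq0}z^l\int_0^\infty L_l^{(\alpha)}(x)e^{-x/2}x^{-1/2}\,dx=\sqrt{2\pi}\,(1-z)^{-\alpha}(1-z^2)^{-1/2}.
\]
This identity follows from $\sum_l L_l^{(\alpha)}(x)z^l=(1-z)^{-\alpha-1}e^{-xz/(1-z)}$. It appears in Strichartz's analysis of horizontal lines \cite[Example 2]{Str}. All coefficients on the right are positive because $\alpha\geq1$.

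\textit{Step 3: the lower bound.} Suppose that $(1+\rho)^{1/2}c_l(k,\rho)\to0$ along a sequence of admissible triples. We may assume that $l\to l_*\in\N\cup\{\infty\}$ and $\rho\to\rho_*\in[0,\infty]$.

Suppose first that $\rho_*=\infty$. Substitute $\theta=t/\sqrt\rho$ in \eqref{e:c}. Since $|k|\leq\rho$, the phase satisfies $|k(\theta-\sin\theta)|\leq t^3/\sqrt\rho$, which tends to zero for fixed $t$. By \eqref{e:dom} and dominated convergence, $\sqrt\rho\,c_l(k,\rho)\to K_{l_*}>0$, a contradiction.

Suppose next that $\rho_*<\infty$. Then $k$ is bounded and we may assume it is constant, so that $c_l(k,\rho)\to c_{l_*}(k,\rho_*)$. We show that this limit is positive. If $l_*=\infty$, then $k=0$ and \eqref{e:cinf} applies. If $l_*<\infty$ and $\rho_*=0$, then $k=0$ and the limit is $1$. In the remaining case, a subsequence of the corresponding pairs $(\lambda,\mu)$ converges to a pair with $|\lambda|=1$, $\mu\neq0$ and $\mu\cdot\lambda=2k$. The limit is then one of the positive coefficients in \eqref{e:normal}.
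\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Write $\asymp$ for a two-sided bound with constants depending only on $G$. Let $|\lambda|=1$. By \eqref{e:normal} and Proposition \ref{p:uniform}, every visible $\mu\neq0$ satisfies
\begin{equation}\label{e:fiber}
\int_{S(\fv)}\|(I_{\nu,\lambda}f)^\mu\|_{L^2(\fv)}^2\,d\sigma(\nu)\asymp\big\|(1+L_\mu)^{-1/4}f^\mu\big\|_{L^2(\fv)}^2.
\end{equation}
This also holds for $\mu=0$, where $L_0$ is the Euclidean operator $-\sum\partial_{x_i}^2$. Indeed, \eqref{e:slice} is then a convolution with the unit circle in ${\rm Span}\{\nu,J_\lambda\nu\}$. The unitary group of $J_\lambda$ is transitive on $S(\fv)$. So by \eqref{e:cinf}, the squared modulus of the Fourier multiplier has average $4\pi^2c_\infty(0,|\eta|^2)$ over $\nu$, and Proposition \ref{p:uniform} applies.

We have $(P_\lambda f)^\mu=f^\mu$ for visible $\mu$. Parseval's identity on $\fz/\Z w_\lambda$ and \eqref{e:fiber} now give
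\[
\|I_\lambda f\|^2\asymp\sum_{k\in\Z}\int_{\mu\cdot\lambda=2k}\big\|(1+L_\mu)^{-1/4}f^\mu\big\|_{L^2(\fv)}^2\,d\mu\asymp\big\|(1-\Delta)^{-1/4}P_\lambda f\big\|^2_{L^2(G_\lambda)}.
\]
Here $d\mu$ is Lebesgue measure on the hyperplane, a point mass if $m=1$. This proves Part 1.

For Part 2, average over $\lambda\in S(\fz^*)$. The average of the hyperplane measures is rotation invariant, and testing on radial functions gives
\[
\int_{S(\fz^*)}\|I_\lambda f\|^2\,d\sigma(\lambda)\asymp\int_{\fz^*}W(\mu)\big\|(1+L_\mu)^{-1/4}f^\mu\big\|_{L^2(\fv)}^2\,d\mu,
\]
where
\[
W(\mu):=\frac1{|\mu|}\sum_{2|k|<|\mu|}\Big(1-\frac{4k^2}{|\mu|^2}\Big)^{(m-3)/2}.
\]
There are at least $|\mu|/4$ terms with $|k|\leq|\mu|/4$, and each is bounded below by a positive constant depending on $m$. So $\inf W>0$, and the inequality follows from Plancherel's theorem on $\fz$.

For sharpness, let $\chi\neq0$ be smooth and supported in $\frac12\leq|\mu|\leq1$, where $W\asymp1$. Define a Schwartz function $f_l$ by
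\[
f_l^\mu(x)=\chi(\mu)\,L_l^{(n-1)}\big(\tfrac12|\mu||x|^2\big)\,e^{-|\mu||x|^2/4}.
\]
Then $L_\mu f_l^\mu=|\mu|(2l+n)f_l^\mu$. The right side of the inequality in Part 2 is therefore comparable to $l^{-1/2}\|f_l\|^2_{L^2}$, while $\|(1-\Delta)^{\beta}f_l\|^2_{L^2}$ is comparable to $l^{2\beta}\|f_l\|^2_{L^2}$. Letting $l\to\infty$ excludes every $\beta>-1/4$.
\end{proof}

\section{Concluding Remarks}\label{s:concluding}

For $G\neq\heis_1$, the proof of Theorem \ref{t:inj} uses only that $d$ is a proper, geodesic, left-invariant distance which each $\delta_r$ multiplies by $|r|$. The theorem therefore holds on these groups for the sub-Finsler metric defined by any norm on $\fg_1$.

Two natural strengthenings are not proved here. First, in step at least three the geodesics of Lemma \ref{l:axis} come from a minimization, and minimizers in Carnot groups need not be normal \cite{GK}. Theorem \ref{t:inj} uses these particular geodesics. We do not show that the normal geodesics alone, or almost all of them, determine an integrable function. In step two they do, by Corollary \ref{c:charges}.

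Second, on a step-two group that is not of $H$-type, a geodesic of nonzero charge may oscillate with several frequencies, and then it is not a helix. Theorem \ref{t:helix} characterizes the determining families of helices. For sets of charges taken with all their geodesics, Corollary \ref{c:charges} gives only sufficient conditions.

\end{document}
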